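\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Um}{\mathbf U}
\newcommand{\Vm}{\mathbf V}

\title{\LARGE\bf Optimal Sampling Times for the Lossy Compression of Wiener Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the sampling times of a Wiener process should be chosen when its samples are compressed at a finite bitrate. Kipnis, Goldsmith and Eldar derived the minimal quadratic distortion for equally spaced samples. We prove that, at every bitrate, their formula is the minimal distortion over all sampling sets of the same average density that are chosen independently of the signal. Any other such set pays a penalty at least proportional to the mean squared deviation of its gaps from the uniform gap. We next allow each sampling time to depend on the earlier samples. This freedom is known to be useless when the samples are not compressed. We show that, in contrast, it strictly reduces the distortion at every finite bitrate. The improvement is worth less than $0.45$ bit per sample. At high bitrates it is worth less than $0.047$ bit per sample, but stays bounded away from zero.
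\end{abstract}

\section{Introduction}
A digital description of a Wiener path is limited by the number of samples taken per unit time, $f_s$, and by the number of bits spent per unit time, $R$. With the second limitation alone, the least mean squared error (MSE) for a process of intensity $\sigma^2$ is Berger's distortion-rate function (DRF) \cite{Berger70}
\begin{equation}\label{eq:DW}
D_W(R)=\frac{2\sigma^2}{\pi^2\ln 2}\,R^{-1}.
\end{equation}
Kipnis, Goldsmith and Eldar \cite{KGE} imposed both limitations, with samples taken at the multiples of $1/f_s$. Their main theorem gives the least MSE, $D(f_s,R)$, in the parametric form
\begin{equation}\label{eq:KGE}
D(f_s,R_\theta)=\frac{\sigma^2}{6f_s}+\frac{\sigma^2}{f_s}\int_0^1\min\{\theta,S(\phi)\}\,d\phi,\qquad
R_\theta=\frac{f_s}{2}\int_0^1\log_2^+\frac{S(\phi)}{\theta}\,d\phi,
\end{equation}
where $\theta>0$ and
\[
S(\phi)=\frac{1}{4\sin^2(\pi\phi/2)}-\frac16 .
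\]

Formula \eqref{eq:KGE} describes one particular sampler. In this work we ask whether it is also the limit for every sampler of average rate $f_s$. For $R=\infty$ the answer is yes. A gap of length $h$ contributes $\sigma^2h^2/6$ to the total squared error, whatever the sample values are, so equal gaps are best. For finite $R$ the distortion also depends on how well the interpolated samples can be compressed. An irregular grid changes their Karhunen-Lo\`eve (KL) eigenvalues, which then have no closed form. A grid that reacts to the samples makes the interpolated path non-Gaussian. We show that the first effect never pays for the added interpolation error, and that the second can be made to pay at every bitrate.

\subsection{Contributions}
We consider two classes of samplers.
\begin{itemize}
\item[(1)] \emph{Nonadaptive samplers}, whose times are deterministic, or random and independent of the signal. We prove in Theorem~\ref{thm:na} that the optimal distortion in this class is exactly $D(f_s,R)$, for all $f_s$ and $R$. No regularity of the sampling set is assumed. The converse holds at finite horizons and quantifies the cost of unequal gaps.
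\item[(2)] \emph{Adaptive samplers}, which choose the next sampling time from the samples already taken. We prove in Theorem~\ref{thm:ad} that the optimal distortion $D_\ad(f_s,R)$ in this class satisfies, for all $f_s$ and $R$,
\[
D(f_s,R+0.45f_s)<D_\ad(f_s,R)<D(f_s,R).
\]
For large $R/f_s$ the number of bits per sample saved by adaptation lies between a positive absolute constant and $0.047$.
\end{itemize}
The optimality of uniform sampling is thereby settled in both classes. We do not determine the exact value of $D_\ad$, and the gain that our construction certifies is very small.

\subsection{Related Works}
The closest work is \cite{KGE}, which treats uniform sampling only. For stationary Gaussian sources, a converse for nonuniform sampling and for general bounded linear samplers is given in \cite{KGEAllerton,KEG}. That converse is attained with banks of pre-sampling filters. The analogous bound for the Wiener process tends to $\sigma^2/(\pi^2f_s)$ as $R\to\infty$, so it is not tight for point samples. Guo and Kostina \cite{GK} study zero-delay coding of the Wiener process. They show that uniform sampling is the best deterministic policy for their causal informational DRF, and that event-triggered sampling does better when the decoder receives the time stamps for free. Here delay is unlimited and the decoder receives only the bits. The choice of a sampling set under a rate constraint is studied for sources that are memoryless in time in \cite{BN,Boda}.

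Without compression, adaptation does not reduce the average error in linear problems with Gaussian measures \cite{WW}; see \cite{Ritter} for optimal designs on Wiener space. Our adaptive samplers are of the type considered by Feizi, Goyal and M\'edard \cite{FGM}, who do not impose a bitrate constraint. Among our tools, the separation of estimation from compression goes back to \cite{WZ}, averaging a resolvent over a Cauchy variable is Lloyd's device from the theory of disordered systems \cite{Lloyd}, and the two-stage Gaussian description is that of \cite{EC}.

\medskip
Section~\ref{sec:problem} defines the problem and Section~\ref{sec:prelim} collects preliminary facts. Nonadaptive sampling is treated in Section~\ref{sec:na} and adaptive sampling in Section~\ref{sec:ad}. Section~\ref{sec:concl} concludes, and the longer proofs are in the appendices.

\section{Problem Formulation}\label{sec:problem}
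Let $W$ be a Wiener process with $W_0=0$ and $\E W_tW_s=\sigma^2\min\{t,s\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\mathrm L_2[0,T]$. A \emph{scheme} with horizon $T$ may use a random variable $U$, independent of $W$ and known to all its parts. It consists of the following measurable maps.
\begin{itemize}
\item A \emph{sampler} produces times $0=t_0<t_1<\dots<t_N=T$, with $\E N<\infty$, where $t_i$ is a function of $(U,W_{t_1},\dots,W_{t_{i-1}})$. It is \emph{nonadaptive} if the times are functions of $U$ alone. We write $h_i=t_i-t_{i-1}$.
\item An \emph{encoder} maps $U$ and the samples to a message $M$ in a finite set $\mathcal M$.
\item A \emph{decoder} maps $(U,M)$ to a waveform $\widehat W\in\mathrm L_2[0,T]$.
\end{itemize}
The distortion of the scheme is $D_T=T^{-1}\E\|W-\widehat W\|^2$. The convention $t_N=T$ costs at most one sample.

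We define $D_\ad(f_s,R)$ as the infimum of $\limsup_{T\to\infty}D_T$ over all families of schemes with
\[
\limsup_{T\to\infty}\frac{\E N}{T}\le f_s,\qquad \limsup_{T\to\infty}\frac{\log_2|\mathcal M|}{T}\le R .
\]
Restricting to nonadaptive samplers defines $D_\na(f_s,R)$. By \cite{Berger70} and \cite{KGE},
\[
D_W(R)\le D_\ad(f_s,R)\le D_\na(f_s,R)\le D(f_s,R).
\]
The sampler sees the path only through its samples. Without this restriction the problem degenerates, since a sampler that watches the whole path could write the index of Berger's code into the digits of a single sampling time.

By Brownian scaling, each of these functions equals $\sigma^2/f_s$ times a function of $\bar R=R/f_s$. \emph{Outside the statements of Theorems~\ref{thm:na} and~\ref{thm:ad}, we take $\sigma=f_s=1$ from now on, measure rates in nats, and omit the argument $f_s$.}

\section{Preliminaries}\label{sec:prelim}
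\subsection{Waterfilling in Lagrangian Form}
For $\theta>0$ let
\[
F_\theta(x)=\begin{cases}x,&0\le x\le\theta,\\ \theta+\theta\ln(x/\theta),&x>\theta.\end{cases}
\]
This function is increasing and $1$-Lipschitz, and $F_\theta(x)\ge\theta+\theta\ln(x/\theta)$ for all $x>0$. The reverse waterfilling theorem \cite{Berger71} implies that a Gaussian vector $X$ with covariance $K$ and any reproduction $\widehat X$ satisfy
\begin{equation}\label{eq:wf}
\E\|X-\widehat X\|^2+2\theta I(X;\widehat X)\ge\tr F_\theta(K).
\end{equation}
In the same form, \eqref{eq:KGE} reads
\[
J(\theta)\triangleq\min_{R>0}\{D(R)+2\theta R\}=\frac16+\int_0^1F_\theta(S(\phi))\,d\phi ,
\]
and the minimum is attained at $R_\theta$. Let $\kappa$ denote a standard Cauchy variable. Since $4S(\phi)=\cot^2(\pi\phi/2)+1/3$,
\begin{equation}\label{eq:Jcauchy}
4J(\theta)=\tfrac23+\E F_{4\theta}\big(\kappa^2+\tfrac13\big).
\end{equation}
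From $\E\ln(\kappa^2+a^2)=2\ln(1+a)$ for $a\ge0$ we obtain
\begin{equation}\label{eq:Jhigh}
J(\theta)=\frac16+\theta+\theta\ln\frac{2+\sqrt3}{6\theta},\qquad \theta\le\frac1{12}.
\end{equation}
We also define $J_\ad(\theta)=\inf_{R>0}\{D_\ad(R)+2\theta R\}$.

\subsection{Interpolation Error}
Let $\tilde W$ be the linear interpolation of the samples. Put $\xi_i=(W_{t_i}-W_{t_{i-1}})/\sqrt{h_i}$ for $i\le N$ and $\xi_i=0$ for $i>N$, and let $\mathcal F_i=\sigma(U,\xi_1,\dots,\xi_i)$.

Given $\mathcal F_{i-1}$, on the event $\{N\ge i\}$, the time $t_i$ is fixed and the increments of $W$ after $t_{i-1}$ form a Wiener process. Hence $\xi_i$ is conditionally standard normal. Moreover, $W-\tilde W$ on $[t_{i-1},t_i]$ is conditionally a Brownian bridge, independent of $\xi_i$ and of all later increments. It follows that
\begin{equation}\label{eq:sep}
\E\|W-\widehat W\|^2=\E\sum_{i=1}^N\frac{h_i^2}{6}+\E\|\tilde W-\widehat W\|^2
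\end{equation}
whenever $\widehat W$ is conditionally independent of $W$ given $U$ and the samples.

\subsection{From Test Channels to Codes}
The following lemma uses the idea from \cite{Berger70} of describing the starting values of long blocks separately.

\begin{lem}\label{lem:block}
The function $D_\ad(R)$ is convex. Moreover, suppose that for arbitrarily large integers $n$ there are a sampler on $[0,n]$ that takes $n$ samples and does not use $U$, and a random waveform $\widehat W$ generated from its vector of samples $\bar W$, such that
\[
\E\|W-\widehat W\|^2+2\theta I(\bar W;\widehat W)\le nJ_0+o(n).
\]
Then $J_\ad(\theta)\le J_0$.
\end{lem}
\begin{IEEEproof}
For convexity, concatenate two schemes and describe the sample at their junction with vanishing MSE, using $O(\ln T)$ nats.

For the second claim, apply the sampler to the increments of $W$ on $k$ consecutive blocks of length $n$. The resulting vectors are i.i.d. We use the source coding theorem for memoryless sources with abstract alphabets \cite[Ch.~7]{Berger71}, with the distortion measure $\E[\|W-\widehat w\|^2\mid\bar W]$, whose mean at $\widehat w=0$ is finite. As $k\to\infty$ it gives codes whose rate and distortion per block approach those of the test channel.

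Round the block endpoints $W_{jn}$ to multiples of $1/n$. Except with probability exponentially small in $k$, the increments of the rounded sequence, in units of $1/n$, have absolute sum at most $3kn^{3/2}$. There are $e^{O(k\ln n)}$ such sequences, and the exceptional event contributes a vanishing distortion. The endpoints therefore add $O(n^{-1}\ln n)$ to the rate and $O(1/n)$ to the distortion. A final incomplete block is negligible. Now let $n\to\infty$.
\end{IEEEproof}

\section{The Fundamental Limit under Nonadaptive Sampling}\label{sec:na}
We first bound the cost of an arbitrary grid from below by a sum with one term for each gap. We then show that these terms lie above a line that touches them at the uniform gap. Fix $\theta>0$ and put
\[
\vartheta=4\theta,\qquad r=\sqrt{(\vartheta-1/3)^+}.
\]
For $h\ge0$ and $d>0$ define
\begin{equation}\label{eq:Gamma}
\Gamma(h,d)=h^2-d+\E\left[\vartheta+\vartheta\ln\frac{\max\{h^2\kappa^2,r^2\}+d}{\vartheta}-(r^2-h^2\kappa^2)^+\right].
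\end{equation}
When $d=1/3$ the bracket equals $F_\vartheta(h^2\kappa^2+1/3)$. Hence $\Gamma(1,1/3)=4J(\theta)$ by \eqref{eq:Jcauchy}.

\subsection{A Bound that is Additive over the Gaps}
\begin{prop}\label{prop:add}
Fix gaps $h_1,\dots,h_N$ with sum $T$, and let $K$ be the covariance operator of $\tilde W$. For any numbers $d_i\ge h_i^2/3$,
\[
4\left[\sum_i\frac{h_i^2}{6}+\tr F_\theta(K)\right]\ge\sum_i\Gamma(h_i,d_i)-\vartheta\left[3+\ln\Big(1+\frac{3T^2}{\vartheta}\Big)\right].
\]
\end{prop}
\begin{IEEEproof}
Let $H=\diag(h_i)$ and $w=(\sqrt{h_i})_{i\le N}$. Let $B$ be the lower triangular matrix with $B_{ii}=h_i$ and $B_{ij}=2\sqrt{h_ih_j}$ for $j<i$. Then
\[
4\int_{t_{i-1}}^{t_i}\tilde W_t^2\,dt=h_i(W_{t_{i-1}}+W_{t_i})^2+\frac{h_i}{3}(W_{t_i}-W_{t_{i-1}})^2=(B\xi)_i^2+\frac{h_i^2}{3}\xi_i^2 .
\]
The nonzero eigenvalues of $4K$ are therefore those of $G=B^\top B+H^2/3$, and $4\tr F_\theta(K)=\tr F_\vartheta(G)$.

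\emph{Step 1: a change of boundary condition.} Since $B+B^\top=2ww^\top$, the matrix
\[
A_\kappa=\tfrac{\ii}{2}(B-B^\top)+\kappa ww^\top=\ii B+(\kappa-\ii)ww^\top
\]
is Hermitian for real $\kappa$ and agrees with $\ii B$ on $w^\perp$. So $G$ and $G_\kappa=A_\kappa^2+H^2/3$ have the same quadratic form on $w^\perp$. By Cauchy interlacing, the $j$th largest eigenvalue of $G$ is at least the $(j+1)$st largest of $G_\kappa$. Thus
\[
\tr F_\vartheta(G)\ge\tr F_\vartheta(G_\kappa)-F_\vartheta(\|G_\kappa\|).
\]
We have $\|A_\kappa\|\le T(1+|\kappa|)$, so $\|G_\kappa\|\le3T^2(1+\kappa^2)$. Averaging over a Cauchy $\kappa$, and using $\E\ln(1+\kappa^2)=\ln4<2$, gives
\begin{equation}\label{eq:step1}
\tr F_\vartheta(G)\ge\E\tr F_\vartheta(G_\kappa)-\vartheta\big[3+\ln(1+3T^2/\vartheta)\big].
\end{equation}

\emph{Step 2: the averaged spectral measures.} Fix $z$ with $\operatorname{Im}z<0$. The map $\kappa\mapsto(A_\kappa-z)^{-1}$ is analytic and bounded by $1/|\operatorname{Im}z|$ on $\operatorname{Im}\kappa\ge0$. By the Poisson formula its Cauchy average is its value at $\kappa=\ii$, namely $(\ii B-z)^{-1}$. As $B$ is triangular,
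\[
\E\big[(A_\kappa-z)^{-1}\big]_{jj}=(\ii h_j-z)^{-1}=\E(h_j\kappa-z)^{-1}.
\]
A probability measure is determined by its Stieltjes transform, so
\begin{equation}\label{eq:step2}
\E[f(A_\kappa)]_{jj}=\E f(h_j\kappa)
\end{equation}
for every $f$ for which the right side is absolutely convergent.

\emph{Step 3: separating the diagonal.} Let $\Lambda=(r^2-A_\kappa^2)^++\diag(d_i-h_i^2/3)$, which is positive semidefinite. Then $G_\kappa+\Lambda=Q+\diag(d_i)$ with $Q=\max\{A_\kappa^2,r^2\}$. Adding $\Lambda$ does not decrease any eigenvalue, and $F_\vartheta$ is $1$-Lipschitz. Hence
\[
\tr F_\vartheta(G_\kappa)\ge\tr F_\vartheta(G_\kappa+\Lambda)-\tr\Lambda\ge N\vartheta+\vartheta\tr\ln\frac{Q+\diag(d_i)}{\vartheta}-\tr\Lambda .
\]
The Golden-Thompson inequality states that $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for Hermitian $X,Y$ \cite[Sec.~IX.3]{Bhatia}. It gives $\tr e^{-t(Q+\diag(d_i))}\le\sum_j[e^{-t(Q+d_j)}]_{jj}$ for $t>0$. Since $\ln x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$, we deduce
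\[
\tr\ln(Q+\diag(d_i))\ge\sum_j[\ln(Q+d_j)]_{jj}.
\]
Taking expectations and applying \eqref{eq:step2} yields $\E\tr F_\vartheta(G_\kappa)\ge\sum_j[\Gamma(h_j,d_j)-\frac23h_j^2]$. Together with \eqref{eq:step1}, this proves the claim.
\end{IEEEproof}

\begin{lem}\label{lem:line}
For every $\theta>0$ there are $b\ge4J(\theta)$ and $c>0$ such that each $h>0$ admits a $d\ge h^2/3$ with
\begin{equation}\label{eq:line}
\Gamma(h,d)\ge4J(\theta)+b(h-1)+c(h-1)^2 .
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:line}.
\end{IEEEproof}

\subsection{Optimality of Uniform Sampling}
\begin{thm}\label{thm:na}
For all $f_s>0$ and $R>0$,
\[
D_\na(f_s,R)=D(f_s,R).
\]
Moreover, there are $c,C>0$, depending only on $R/f_s$, such that every nonadaptive scheme with $f_sT\ge2$, $\E N\le f_sT+1$ and $\log_2|\mathcal M|\le RT$ satisfies
\begin{equation}\label{eq:stab}
D_T\ge D(f_s,R)+\frac{\sigma^2}{f_s^2T}\left[c\,\E\sum_{i=1}^N(f_sh_i-1)^2-C\ln(f_sT)\right].
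\end{equation}
\end{thm}
\begin{IEEEproof}
Choose $\theta$ with $R_\theta=R$. Given $U$, the grid is fixed, $\tilde W$ is Gaussian, and $I(\tilde W;\widehat W)\le\ln|\mathcal M|$. Apply \eqref{eq:sep}, \eqref{eq:wf}, Proposition~\ref{prop:add} and Lemma~\ref{lem:line}, and average over $U$. Since $\sum_ih_i=T$, we obtain for $T\ge2$
\[
TD_T+2\theta\ln|\mathcal M|\ge TJ(\theta)+\Big(\frac b4-J(\theta)\Big)(T-\E N)+\frac c4\,\E\sum_i(h_i-1)^2-O(\ln T),
\]
where the implied constant depends only on $\theta$. As $b/4\ge J(\theta)$ and $J(\theta)=D(R)+2\theta R$, this gives both \eqref{eq:stab} and $D_\na(R)\ge D(R)$. The reverse inequality is the achievability part of \cite{KGE}.
\end{IEEEproof}

Inequality \eqref{eq:stab} shows that an asymptotically optimal grid must have gaps that converge to $1/f_s$ in mean square. For example, Poisson sampling, independent jitter, and periodic patterns with unequal gaps are all strictly worse than uniform sampling at every bitrate.

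\section{Adaptive Sampling}\label{sec:ad}
The function $D(f_s,\cdot)$ decreases continuously and strictly to $\sigma^2/(6f_s)$. We measure the value of adaptation by the number $\Delta(\bar R)$ of extra bits per sample that uniform sampling needs in order to match it:
\[
D_\ad(f_s,R)=D\big(f_s,R+\Delta(\bar R)f_s\big).
\]
Proposition~\ref{prop:conv} below shows that $\Delta$ is well defined.

\subsection{Distortion Analysis}
\begin{prop}\label{prop:ach}
For every $\theta>0$ there is $\gamma(\theta)>0$ such that $J_\ad(\theta)\le J(\theta)-2\theta\gamma(\theta)$. The function $\gamma$ can be taken constant on $(0,1/24]$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\begin{prop}\label{prop:conv}
\begin{itemize}
\item[(i)] For every $\theta>0$, \ $J_\ad(\theta)\ge J(\theta)-\theta\ln\frac{2+\sqrt3}{2}$.
\item[(ii)] As $\theta\to0$, \ $J_\ad(\theta)\ge J(\theta)-\theta\ln\frac{4+2\sqrt3}{7}-o(\theta)$.
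\end{itemize}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{thm}\label{thm:ad}
For every $0<\bar R<\infty$,
\[
0<\Delta(\bar R)\le\frac12\log_2\frac{2+\sqrt3}{2}<0.45 .
\]
In particular $D_\ad(f_s,R)<D(f_s,R)$ for all $f_s,R>0$. Furthermore,
\[
0<\liminf_{\bar R\to\infty}\Delta(\bar R)\le\limsup_{\bar R\to\infty}\Delta(\bar R)\le\frac12\log_2\frac{4+2\sqrt3}{7}<0.047 .
\]
\end{thm}
\begin{IEEEproof}
Let $a>0$ and choose $\theta$ with $R_\theta=R+a$. If $J_\ad(\theta)\ge J(\theta)-2\theta a$, then
\[
D_\ad(R)\ge J_\ad(\theta)-2\theta R\ge J(\theta)-2\theta(R+a)=D(R+a).
\]
Both upper bounds on $\Delta$ now follow from Proposition~\ref{prop:conv}, since $\theta\to0$ as $R\to\infty$.

For the lower bounds, let $-2\theta$ be a subgradient of the convex function $D_\ad$ at $R$. We have just shown that $D_\ad(R)>1/6$, while $D_\ad\le D$ and $D$ tends to $1/6$. Hence $\theta>0$, and Proposition~\ref{prop:ach} gives
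\[
D_\ad(R)=J_\ad(\theta)-2\theta R\le J(\theta)-2\theta\big(R+\gamma(\theta)\big)\le D\big(R+\gamma(\theta)\big).
\]
Finally, $2\theta(R-1)\le D_\ad(1)$, so $\theta\le1/24$ for all large $R$.
\end{IEEEproof}

\subsection{Understanding the Gain from Adaptation}
We describe informally the scheme behind Proposition~\ref{prop:ach}. The decoder outputs a function that is linear between the integers, so the encoder needs only the $\mathrm L_2$ projection of $\tilde W$ onto such functions. This projection is not causal. Moving one sampling time by $\delta$ changes the projection $j$ steps earlier by about $\delta Z(\sqrt3-2)^j$, where $Z$ measures the kink of $\tilde W$ at that sample.

The sampler can therefore nudge coordinates that it has already observed. We let $\delta$ be a rapidly oscillating function of one such coordinate. Given the sign of $Z$, which the decoder partly knows, this bunches the distribution of the coordinate and makes it cheaper to describe. The interpolation error depends only on the amplitude of $\delta$, whereas the gain grows with the frequency of the oscillation. At low bitrates the code ignores the high spectral components of the path, so the coordinate must be both causal and nearly lowpass. Runge's theorem supplies such a coordinate.

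\section{Conclusions}\label{sec:concl}
We showed that the waterfilling formula of \cite{KGE} is the least distortion attainable from any signal-independent sampling set of the same density. We also showed that it is not the limit for adaptive samplers at any finite bitrate, although adaptation saves less than half a bit per sample. The exact value of $D_\ad$ remains open, including the limit of $\Delta(\bar R)$ at high bitrates. The upper bounds on $\Delta$ concern samplers that move forward in time, and we have not bounded the gain of samplers that may return to earlier parts of the path.

\appendices

\section{Proof of Lemma~\ref{lem:line}}\label{app:line}
We use $d=1/3$ for small $h$ and $d=h^2/3$ otherwise. Put
\[
\Gamma_0(h)=\Gamma(h,\tfrac13),\qquad \Gamma_1(h)=\Gamma(h,\tfrac{h^2}{3}),\qquad b=\Gamma_1'(1),\qquad e_j(h)=\Gamma_j(h)-4J(\theta)-b(h-1).
\]
Both $e_0$ and $e_1$ vanish at $h=1$. We find $h_*<1$ and $c>0$ such that $e_0(h)\ge c(h-1)^2$ on $[0,h_*]$ and $e_1(h)\ge c(h-1)^2$ on $[h_*,\infty)$. Since $\Gamma_0(0)=F_\vartheta(1/3)-1/3\le0$, the case $h=0$ then also gives $b\ge4J(\theta)$.

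Let $g(y)=\min\{1,\vartheta/(y^2+1/3)\}$ and $q(h)=1-\E g(h\kappa)$. The function $q$ is nondecreasing and $q(1)>0$. Using $\E[(1+\kappa^2)g(h\kappa)]=(\pi h)^{-1}\int_{\mathbb R}g$, we find
\[
\Gamma_0'(h)=2h+2h\,\E[\kappa^2g(h\kappa)]=\frac2\pi\int_{\mathbb R}g+2hq(h).
\]
Also $\partial_d\Gamma(1,1/3)=-q(1)$, so $b=\Gamma_0'(1)-\frac23q(1)$. Therefore
\begin{equation}\label{eq:e0}
e_0(h)=2\int_h^1\Big[\tfrac23q(1)-tq(t)\Big]dt .
\end{equation}
We will also use the decreasing function
\[
m(h)=\frac{h-1-\ln h}{(h-1)^2}=\int_0^1\frac{t\,dt}{1+t(h-1)},\qquad m(0.33)<0.98,\quad m(0.45)<0.83 .
\]

\subsection{The Case $\vartheta\le1/3$}
Take $h_*=0.33$. For $h\le h_*$, \eqref{eq:e0} and $q(t)\le q(1)$ give $e_0(h)\ge q(1)(1-h)(\frac13-h)\ge q(1)(1-h)^2/300$. Since $r=0$, we have $\Gamma_1(h)=\frac23h^2+2\vartheta\ln h+\text{const}$. So for $h\ge h_*$,
\[
e_1(h)=(h-1)^2\Big[\tfrac23-2\vartheta m(h)\Big]\ge(h-1)^2/75 .
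\]

\subsection{The Case $\vartheta>1/3$}
Take $h_*=0.45$.

\subsubsection*{Range $h\le h_*$}
Here $1-g(y)=(1-r^2/y^2)^+\,y^2/(y^2+1/3)$. Let
\[
q_0(t)=\E\frac{t^2\kappa^2}{t^2\kappa^2+1/3}=\frac{\sqrt3\,t}{1+\sqrt3\,t}.
\]
Then $q(t)/q_0(t)$ is the mean of the increasing function $(1-r^2/y^2)^+$ under the density on $y>0$ proportional to $y^2/[(y^2+1/3)(y^2+t^2)]$. For $t<1$, the ratio of the density with parameter $1$ to the density with parameter $t$ increases in $y$. Hence $q(t)/q_0(t)\le q(1)/q_0(1)$, that is,
\[
tq(t)\le q(1)k(t),\qquad k(t)=\frac{(1+\sqrt3)t^2}{1+\sqrt3\,t}.
\]
The function $k$ is increasing and convex, with $k(1)=1$ and $k(0.45)<0.32$. Bounding it by its chord in \eqref{eq:e0} gives
\[
e_0(h)\ge q(1)(1-h)\big(\tfrac13-k(h)\big)\ge q(1)(1-h)^2/75 .
\]

\subsubsection*{The derivative of $\Gamma_1$}
Write $u=h/r$ and $\tau(h)=\mathbb P(|h\kappa|>r)=\frac2\pi\arctan u$. Differentiating \eqref{eq:Gamma}, and using $\E[\kappa^2;|h\kappa|<r]=\frac{2r}{\pi h}-(1-\tau)$, we get
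\[
\tfrac12\Gamma_1'(h)=\frac{2h}{3}+\frac{\vartheta\tau}{h}+\frac{\vartheta h(1-\tau)}{3r^2+h^2}+\frac{2r}{\pi}-h(1-\tau).
\]
Substituting $\vartheta=r^2+h^2/3+(1-h^2)/3$ turns this into
\begin{equation}\label{eq:G1}
\tfrac12\Gamma_1'(h)=\frac{2r}{\pi}+\Theta(h)+\frac{1-h^2}{3h}V(h),
\end{equation}
where
\[
\Theta(h)=\Big(h+\frac{r^2}{h}\Big)\tau,\qquad V(h)=\tau+\frac{u^2}{3+u^2}(1-\tau).
\]
We have
\[
\Theta'(h)=\tau+\frac2\pi\,\frac{u-\arctan u}{u^2},\qquad \frac{d\Theta'}{du}=\frac{4}{\pi u^3}\Big(\arctan u-\frac{u}{1+u^2}\Big)>0 .
\]
Put $z=\frac2\pi\frac{u}{3+u^2}$. Since $1-\tau\le2/(\pi u)$, we have $V\le\tau+z$. Jensen's inequality gives
\[
\arctan u=\int_0^1\frac{u\,dt}{1+u^2t^2}\ge\frac{3u}{3+u^2},\qquad
\frac{u-\arctan u}{u^2}=\int_0^1\frac{ut^2\,dt}{1+u^2t^2}\ge\frac{u/3}{1+3u^2/5}\ge\frac59\,\frac{u}{3+u^2}.
\]
So $\tau\ge3z$ and $\Theta'\ge\tau+\frac59z$, and consequently
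\begin{equation}\label{eq:V}
V\le\tfrac43\tau,\qquad V\le\tfrac98\Theta' .
\end{equation}

\subsubsection*{Range $h\ge1$}
Since $\Theta'\ge\tau$ and $\tau(t)/t$ decreases, $\Theta(h)-\Theta(1)\ge\frac{h^2-1}{2h}\tau(h)$. By \eqref{eq:G1} and \eqref{eq:V},
\[
\tfrac12e_1'(h)\ge\Big(\frac12-\frac49\Big)\frac{h^2-1}{h}\,\tau(h)\ge\frac{\tau(1)}{18}(h-1).
\]
Thus $e_1(h)\ge\tau(1)(h-1)^2/18$.

\subsubsection*{Range $h_*\le h<1$}
By \eqref{eq:G1}, Fubini's theorem and \eqref{eq:V},
\[
e_1(h)=2\int_h^1\Big[\Theta(1)-\Theta(t)-\frac{1-t^2}{3t}V(t)\Big]dt\ge2\int_h^1\Big[t-h-\frac38\,\frac{1-t^2}{t}\Big]\Theta'(t)\,dt .
\]
In the last integral both the bracket and $\Theta'$ increase in $t$. The bracket integrates to $\frac38(1-h)^2(\frac56-m(h))>0$, and $\Theta'\ge\tau(h_*)$. Chebyshev's integral inequality now gives $e_1(h)\ge\tau(h_*)(1-h)^2/400$. This completes the proof.

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
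Fix $\theta$ and let $\theta_+=\max\{\theta,1/24\}$. All implied constants, and the constants $C_1,C_2,g_0$ below, depend only on $\theta_+$. We will choose, in this order, a large $\Omega\ge1$, a small $\beta<1/4$, a large even integer $L$, and a small $\eta>0$ with $\eta\sqrt{\theta_+}\le1/2$. The horizon is $n=(k+1)L$ with $k\to\infty$. We perturb the samples at the sites $n_m=mL$, $m=1,\dots,k$.

\subsection{A Scalar Test Channel}
\begin{lem}\label{lem:scalar}
Let $s\sim\mathcal N(0,2)$, $\omega>0$, $a\in\mathbb R$ and $|\epsilon|\le e^{-\omega^2}/2$. There is a channel from $s$ to $\hat s$ with
\[
\E(s-\hat s)^2+2I(s;\hat s)\le1+\ln2+2\epsilon^2,\qquad
\E[\hat s\mid s]=\frac s2+\frac{\epsilon\omega\cos(\omega s+a)}{1+\epsilon\sin(\omega s+a)} .
\]
\end{lem}
\begin{IEEEproof}
Let $\varphi$ be the standard normal density. Then $p_0(y|s)=\sqrt2\,e^{s^2/4-(s-y)^2/2}\varphi(y)$ is the $\mathcal N(s/2,1/2)$ density, and its output marginal is $\varphi$. Put $f(s)=\sin(\omega s+a)$ and $\chi(y)=e^{\omega^2}\sin(2\omega y+a)$, so that $\int\chi(y)p_0(y|s)\,dy=f(s)$. Use the channel
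\[
p(y|s)=p_0(y|s)\,\frac{1+\epsilon\chi(y)}{1+\epsilon f(s)} .
\]
Gaussian integration by parts gives $\int y\chi(y)p_0(y|s)\,dy=\frac s2f(s)+f'(s)$, which yields the conditional mean. The mutual information is at most the average divergence of $p(\cdot|s)$ from the density $\varphi\cdot(1+\epsilon\chi)/(1+\epsilon\E f)$. Thus
\[
2I(s;\hat s)\le1+\ln2-\E(s-\hat s)^2+2\ln(1+\epsilon\E f)-2\E\ln(1+\epsilon f).
\]
Finally, use $x-x^2\le\ln(1+x)\le x$ for $|x|\le1/2$.
\end{IEEEproof}

\subsection{Causal Coordinates that are Nearly Lowpass}
Let $\mathcal V\subset\mathrm L_2[0,n]$ be the space of continuous functions that vanish at $0$ and are linear between integers. For $x\in\mathcal V$ we have $\sum_jx(j)^2\le6\|x\|^2$. Let $K$ be the covariance operator on $\mathcal V$ of the interpolation of $W$ at the integers. Its eigenvalues and orthonormal eigenfunctions are
\[
\lambda_l=S(\omega_l/\pi),\qquad e_l(j)=\sqrt{\frac{2}{n\mu_l}}\,\sin(j\omega_l),\qquad \omega_l=\frac{(2l-1)\pi}{2n},\quad \mu_l=\frac{2+\cos\omega_l}{3},
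\]
for $l=1,\dots,n$; cf.\ \cite[App.~A]{KGE}. Indeed, these sine vectors simultaneously diagonalize the tridiagonal forms $\int x^2$ and $\int(x')^2$. In particular $n/6+\tr F_\theta(K)=nJ(\theta)+o(n)$. Let $P$ project onto the span of those $e_l$ with $\lambda_l\ge2\theta$.

Put $\rho=2-\sqrt3$. There is a real polynomial $p(z)=\sum_{j\ge1}c_jz^j$ such that
\begin{equation}\label{eq:runge}
p(-\rho)=1,\qquad |p(e^{\ii\omega})|\le\beta/4\quad\text{whenever }0<|\omega|\le\pi\text{ and }S(|\omega|/\pi)<2\theta .
\end{equation}
If $\theta\le1/24$ the second condition is empty, and we take $p(z)=-z/\rho$. Otherwise it concerns a closed arc of the unit circle that omits $1$. Runge's theorem states that a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set \cite[Ch.~13]{Rudin}. Apply it to the function equal to $0$ near the arc and to $1$ near $-\rho$. Then take real parts of the coefficients, multiply by $z$, and normalize.

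For $L>2\deg p+4$ define $\ell_m(x)=\sum_jc_jx(n_m-j)$. Suppose $x=\sum_lx_le_l$ and $Px=0$. Then
\[
\ell_m(x)=\operatorname{Im}\sum_lx_l\sqrt{2/(n\mu_l)}\;p(e^{-\ii\omega_l})\,e^{\ii n_m\omega_l}.
\]
The sequences $(e^{\ii j\omega_l})_{0\le j<2n}$ are orthogonal with squared norm $2n$, and $\mu_l\ge1/3$. Hence \eqref{eq:runge} gives
\begin{equation}\label{eq:high}
\sum_m\ell_m(x)^2\le12(\beta/4)^2\|x\|^2\le\beta^2\|x\|^2\qquad\text{if }Px=0 .
\end{equation}

Next we represent $\ell_m$ approximately as an inner product. The sequence $w(i)=\sqrt3\sum_jc_j(-\rho)^{|i+j|}$ decays exponentially and satisfies $\frac16[w(i-1)+4w(i)+w(i+1)]=c_{-i}$, where $c_j=0$ for $j\le0$. Let $u$ be the piecewise linear function with $u(i)=w(i)$ for integers $|i|<L/2$ and $u(i)=0$ for the other integers. Since $p(-\rho)=1$,
\begin{equation}\label{eq:uloc}
u(i)=\sqrt3(-\rho)^i,\qquad i=-1,0,1 .
\end{equation}
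The functions $u_m=u(\cdot-n_m)\in\mathcal V$ are orthogonal and have a common norm $\nu>1$. The difference $\langle u_m,x\rangle-\ell_m(x)$ involves only the values of $x$ at $n_m\pm L/2$ and $n_m\pm(L/2-1)$, with coefficients that tend to zero as $L\to\infty$. So for large $L$,
\begin{equation}\label{eq:trunc}
\sum_m\big(\langle u_m,x\rangle-\ell_m(x)\big)^2\le\beta^2\|x\|^2,\qquad x\in\mathcal V .
\end{equation}

Let $\Um:\mathbb R^k\to\mathcal V$ have columns $u_m$. By \eqref{eq:high} and \eqref{eq:trunc}, $\|(I-P)\Um\|\le2\beta$ in operator norm. The singular values of $P\Um$ are thus within $2\beta$ of $\nu$. Its polar factor $\Vm$ has orthonormal columns $v_1,\dots,v_k$ in the range of $P$, and
\begin{equation}\label{eq:polar}
\|\nu\Vm-\Um\|\le4\beta,\qquad |\nu\langle v_m,x\rangle-\ell_m(x)|\le5\beta\|x\|\quad(x\in\mathcal V).
\end{equation}

\subsection{The Sampler}
Let $\alpha$ be uniform on $[0,2\pi]$ and independent of $W$. Sample at $1,\dots,n$, except that each $n_m$ is replaced by $n_m+\delta_m$, where
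\[
\delta_m=\eta\sqrt\theta\cos\Phi_m,\qquad \Phi_m=\alpha+\Omega\theta^{-1/2}\ell_m(W).
\]
This is an admissible sampler, because $\ell_m(W)$ uses only earlier, unperturbed samples.

For $|\delta|\le1/2$, let $\Lambda_\delta$ be the tent function supported on $[-1,1]$ with peak $\sqrt{1-\delta^2}$ at $\delta$. Let $\psi(t)=\sgn(t)(1-|t|)^+$. Direct expansion gives
\begin{equation}\label{eq:tent}
\|\Lambda_\delta-\Lambda_0\|_\infty=O(|\delta|),\qquad \|\Lambda_\delta-\Lambda_0-\delta\psi\|_{\mathrm L_1}=O(\delta^2).
\end{equation}
On $[n_m-1,n_m+1]$ the interpolation $\tilde W$ equals the chord between the two endpoints plus $Z_m\Lambda_{\delta_m}(\cdot-n_m)$, for some number $Z_m$. Given $\alpha$ and all the unperturbed samples, the $Z_m$ are i.i.d.\ $\mathcal N(0,1/2)$, by the Brownian bridge formula. Therefore
\[
X=\tilde W-\Xi,\qquad \Xi=\sum_mZ_m(\Lambda_{\delta_m}-\Lambda_0)(\cdot-n_m),
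\]
defines a centered Gaussian element $X$ of $\mathcal V$ with covariance $K$, independent of $\alpha$. Given $\alpha$, the samples and $X$ determine each other. Also $\ell_m(W)=\ell_m(X)$ and $Z_m=\zeta_m(X)$, where
\[
\zeta_m(x)=x(n_m)-\tfrac12[x(n_m-1)+x(n_m+1)].
\]
Finally,
\begin{equation}\label{eq:cost}
\E\sum_i\frac{h_i^2}{6}=\frac n6+O(k\theta\eta^2),\qquad \E\|\Xi\|^2=O(k\theta\eta^2).
\end{equation}

\subsection{The Test Channel}
Generate $Y$ from $X$ so that $Y$ and $X-Y$ are independent centered Gaussians with respective covariances
\[
(K-\theta)^+-\theta\Vm\Vm^*\succeq(K-2\theta)^+\qquad\text{and}\qquad \Sigma=\min\{K,\theta\}+\theta\Vm\Vm^*\preceq2\theta I .
\]
The first inequality holds because $\Vm\Vm^*\preceq P$. Each $v_m$ is an eigenvector of $\Sigma$ with eigenvalue $2\theta$. Hence the variables $s_m=\theta^{-1/2}\langle v_m,X-Y\rangle$ are i.i.d.\ $\mathcal N(0,2)$ and independent of $(Y,\alpha)$. From $I(X;Y)=\frac12\ln(\det K/\det\Sigma)$ we get
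\begin{equation}\label{eq:stage1}
\E\|(I-\Vm\Vm^*)(X-Y)\|^2+2\theta I(X;Y)=\tr F_\theta(K)-k\theta(1+\ln2).
\end{equation}
Assume $\eta\le e^{-\Omega^2\nu^2}/2$. Pass the $s_m$ through conditionally independent channels from Lemma~\ref{lem:scalar}, with parameters
\[
\omega=\Omega\nu,\qquad a_m=\alpha+\Omega\theta^{-1/2}\ell_m(Y),\qquad \epsilon_m=\eta\sgn\zeta_m(Y).
\]
Set $\widehat W=Y+\sqrt\theta\sum_m\hat s_mv_m$. We have $I(X;\widehat W|\alpha)\le I(X;Y)+\sum_mI(s_m;\hat s_m|Y,\alpha)$, so \eqref{eq:stage1} and Lemma~\ref{lem:scalar} give
\begin{equation}\label{eq:stage2}
\E\|X-\widehat W\|^2+2\theta I(X;\widehat W|\alpha)\le\tr F_\theta(K)+2k\theta\eta^2 .
\end{equation}

\subsection{The Cross Term}
It remains to estimate $\E\langle\Xi,X-\widehat W\rangle$. By Lemma~\ref{lem:scalar},
\[
\E[X-\widehat W\mid X,Y,\alpha]=Q-\eta\sqrt\theta\,\Omega\,\nu\Vm b,
\]
where $Q=(I-\frac12\Vm\Vm^*)(X-Y)$ and $b\in\mathbb R^k$ has entries
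\[
b_m=\frac{\sgn\zeta_m(Y)\cos\Phi_m'}{1+\epsilon_m\sin\Phi_m'},\qquad \Phi_m'=\Omega\nu s_m+a_m,\qquad |b_m|\le2 .
\]
In $\E\langle\Xi,Q\rangle$, the terms linear in $\delta_m$ vanish on averaging over $\alpha$. The values of $Q$ have variance $O(1)$, so \eqref{eq:tent} gives
\begin{equation}\label{eq:Q}
\E\langle\Xi,Q\rangle=O(k\theta\eta^2).
\end{equation}

By \eqref{eq:uloc}, $\int\psi u=[u(1)-u(-1)]/6=1$, and $u$ is bounded on $[-1,1]$ by an absolute constant. Using \eqref{eq:polar} and \eqref{eq:cost} to replace $\nu\Vm$ by $\Um$, and then \eqref{eq:tent}, we obtain
\[
\E\langle\Xi,\nu\Vm b\rangle=\sum_m\E[Z_mb_m\delta_m]+O\big(k\eta\sqrt\theta\,(\beta+\eta)\big).
\]
Now $\Phi_m'-\Phi_m=\Omega\theta^{-1/2}[\nu\langle v_m,X-Y\rangle-\ell_m(X-Y)]$. By \eqref{eq:polar} and $\Sigma\preceq2\theta I$, its second moment is at most $50\Omega^2\beta^2$. Hence
\[
\frac{\E[Z_mb_m\delta_m]}{\eta\sqrt\theta}=\E\big[\zeta_m(X)\sgn\zeta_m(Y)\cos^2\Phi_m\big]+O(\Omega\beta+\eta)=\tfrac12\E|\zeta_m(Y)|+O(\Omega\beta+\eta).
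\]
The last step averages over $\alpha$ and uses $\E[X|Y]=Y$.

To bound $\E|\zeta_m(Y)|$ from below, choose $\omega_0\in(0,\pi)$ with $S(\omega_0/\pi)=2\theta_++1$. We have $\zeta_m(e_l)=(1-\cos\omega_l)e_l(n_m)$, and the covariance of $Y$ dominates $(K-2\theta)^+$. Therefore
\[
\E\zeta_m(Y)^2\ge\Big(1-\cos\frac{\omega_0}{2}\Big)^2\,\frac1n\sum_{l:\ \omega_0/2\le\omega_l\le\omega_0}\big(1-\cos2n_m\omega_l\big)\ge\Big(1-\cos\frac{\omega_0}{2}\Big)^2\Big(\frac{\omega_0}{2\pi}-\frac1L\Big).
\]
Here we bounded the sum of the cosines by $1/\sin(\pi n_m/n)\le n/(2L)$, and used $n\ge2L$. As $\zeta_m(Y)$ is centered Gaussian, $\E|\zeta_m(Y)|\ge g_0>0$ whenever $L\ge4\pi/\omega_0$. Thus
\begin{equation}\label{eq:main}
\E\langle\Xi,\nu\Vm b\rangle\ge k\eta\sqrt\theta\,\big[g_0/2-O(\Omega\beta+\eta)\big].
\end{equation}

\subsection{Choice of Parameters}
Expand $\|\tilde W-\widehat W\|^2=\|X-\widehat W\|^2+2\langle\Xi,X-\widehat W\rangle+\|\Xi\|^2$. Combining \eqref{eq:sep}, \eqref{eq:cost}, \eqref{eq:stage2}, \eqref{eq:Q} and \eqref{eq:main} gives
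\[
\E\|W-\widehat W\|^2+2\theta I(X;\widehat W|\alpha)\le\frac n6+\tr F_\theta(K)+k\theta\eta^2\big[C_1-\Omega g_0+C_2\Omega(\Omega\beta+\eta)\big].
\]
Choose $\Omega$ with $\Omega g_0\ge C_1+2$, and then $\beta$ with $C_2\Omega^2\beta\le1/2$. Next fix $p$ and $L$ as above, which determines $\nu$. Finally choose $\eta$ to satisfy the earlier restrictions and $C_2\Omega\eta\le1/2$. The bracket is then at most $-1$.

For each $n$, some fixed value of $\alpha$ does at least as well as the average. Lemma~\ref{lem:block} therefore gives $J_\ad(\theta)\le J(\theta)-\theta\eta^2/L$. For $\theta\le1/24$ none of the chosen parameters depends on $\theta$, and the proof is complete.

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}
Consider any scheme with finite distortion, and let $\mathcal G_i=\mathcal F_i\vee\sigma(M)$. By the chain rule,
\begin{equation}\label{eq:chain}
\ln|\mathcal M|\ge\sum_iI(M;\xi_i|\mathcal F_{i-1}).
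\end{equation}
The error on the $i$th gap is a quadratic polynomial in $\xi_i$ with $\mathcal G_{i-1}$-measurable coefficients:
\begin{equation}\label{eq:cell}
\int_{t_{i-1}}^{t_i}(\tilde W_t-\widehat W_t)^2dt=\frac{h_i^2}{3}(\xi_i-a_i)^2+r_i,\qquad
r_i=\min_{x\in\mathbb R}\int_{t_{i-1}}^{t_i}\big(W_{t_{i-1}}+x(t-t_{i-1})-\widehat W_t\big)^2dt .
\end{equation}

\subsection{Proof of (i)}
First let $\theta\le1/12$. Drop $r_i$ and apply \eqref{eq:wf} to $h_i\xi_i/\sqrt3$, conditionally on $\mathcal F_{i-1}$. With \eqref{eq:sep} and \eqref{eq:chain}, this gives
\[
TD_T+2\theta\ln|\mathcal M|\ge\E\sum_{i=1}^Nk(h_i),\qquad k(h)=\frac{h^2}{6}+F_\theta\Big(\frac{h^2}{3}\Big).
\]
We have $k'(h)=\min\{h,\,h/3+2\theta/h\}$ and $k'(1)=1/3+2\theta$. Note that
\[
h/3+2\theta/h-k'(1)=(h-1)(1/3-2\theta/h).
\]
So $k'(h)\ge k'(1)$ for $h\ge1$, and $k'(h)\le k'(1)$ for $6\theta\le h\le1$. For $h\le6\theta$ we have $k'(h)\le6\theta\le k'(1)$. Hence $k(h)\ge k(1)+k'(1)(h-1)$ for all $h\ge0$, and taking $h=0$ shows that $k'(1)\ge k(1)$. The right side above is thus at least $Tk(1)+(k'(1)-k(1))(T-\E N)$. We conclude that
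\[
J_\ad(\theta)\ge k(1)=\frac16+\theta+\theta\ln\frac{1}{3\theta},
\]
which is (i), by \eqref{eq:Jhigh}.

Now let $\theta>1/12$. By \eqref{eq:DW},
\[
J_\ad(\theta)\ge J_W(\theta)\triangleq\frac4\pi\sqrt\theta=\int_0^\infty F_\theta\big((\pi\phi)^{-2}\big)\,d\phi .
\]
On $(0,\pi/2]$ we have $\sin^{-2}x-x^{-2}\le1-4/\pi^2<2/3$, so $S(\phi)\le(\pi\phi)^{-2}$. Since $\partial_\theta F_\theta(x)=\ln^+(x/\theta)$, the difference $J-J_W$ is nonincreasing in $\theta$. Therefore
\[
J(\theta)-J_W(\theta)\le\frac1{12}\Big[3+\ln(4+2\sqrt3)-\frac{8\sqrt3}{\pi}\Big]<\frac{0.6}{12}<\theta\ln\frac{2+\sqrt3}{2}.
\]

\subsection{Proof of (ii)}
We now keep $r_{i+1}$, which also depends on $\xi_i$. Fix $0<a<1$ and put $p=(1-a)^2/12$. Consider the event $\{i<N,\ h_i\ge a\}$, which belongs to $\mathcal F_{i-1}$.

If $h_{i+1}\ge a$, restrict the integral defining $r_{i+1}$ to $[t_i,t_i+a]$. Since $\min_x\int_0^a(1+xt)^2dt=a/4$, this gives $r_{i+1}\ge\frac{ah_i}{4}(\xi_i-a_i')^2$ for some $\mathcal G_{i-1}$-measurable $a_i'$. (If $t_i+a>T$, then $h_{i+1}<a$ and we set $a_i'=0$.) In all cases,
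\[
\frac{h_i^2}{3}(\xi_i-a_i)^2+r_{i+1}+p\,\mathbf 1\{h_{i+1}<a\}\ge c_i(\xi_i),\qquad
c_i(x)\triangleq\frac{a^2}{3}(x-a_i)^2+\min\Big\{\frac{a^2}{4}(x-a_i')^2,\,p\Big\}.
\]
The function $c_i$ is $\mathcal G_{i-1}$-measurable, and
\[
\int_{\mathbb R}e^{-c_i(x)/(2\theta)}dx\le Z\triangleq\frac{\sqrt{2\pi\theta}}{a}\Big(\sqrt{12/7}+\sqrt3\,e^{-p/(2\theta)}\Big).
\]
By Gibbs' inequality, the differential entropy of $\xi_i$ given $\mathcal G_{i-1}$ is at most $\ln Z$ plus the conditional mean of $c_i(\xi_i)/(2\theta)$. Given $\mathcal F_{i-1}$ alone, it equals $\frac12\ln(2\pi e)$. So, conditionally on $\mathcal F_{i-1}$ and on the event above,
\[
\E c_i(\xi_i)+2\theta I(M;\xi_i)\ge\Psi\triangleq\theta\ln(2\pi e)-2\theta\ln Z=\theta+\theta\ln\frac{7a^2}{12\theta}-o(\theta).
\]
For small $\theta$ we have $0\le\Psi\le p$. Summing over $i$, and using \eqref{eq:sep}, \eqref{eq:chain} and \eqref{eq:cell}, we get
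\[
TD_T+2\theta\ln|\mathcal M|\ge\E\sum_{i=1}^N\Big[\frac{h_i^2}{6}-2p\,\mathbf 1\{h_i<a\}+\Psi\Big]-\Psi .
\]
By the choice of $p$, the bracket is at least $\frac16+\frac13(h_i-1)+\Psi$. The right side is therefore at least $T(\frac16+\Psi)+(\frac16-\Psi)(T-\E N)-\Psi$, and so $J_\ad(\theta)\ge\frac16+\Psi$. Since $a<1$ was arbitrary, comparison with \eqref{eq:Jhigh} proves (ii).

\begin{thebibliography}{99}
\bibitem{Berger70} T. Berger, ``Information rates of Wiener processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~16, no.~2, pp.~134--139, 1970.
\bibitem{KGE} A. Kipnis, A. J. Goldsmith, and Y. C. Eldar, ``The distortion-rate function of sampled Wiener processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~482--499, 2019; arXiv:1608.04679.
\bibitem{KGEAllerton} A. Kipnis, A. J. Goldsmith, and Y. C. Eldar, ``Gaussian distortion-rate function under sub-Nyquist nonuniform sampling,'' in \emph{Proc. 52nd Allerton Conf.}, 2014, pp.~874--880.
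\bibitem{KEG} A. Kipnis, Y. C. Eldar, and A. J. Goldsmith, ``Fundamental distortion limits of analog-to-digital compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018; arXiv:1601.06421.
\bibitem{GK} N. Guo and V. Kostina, ``Optimal causal rate-constrained sampling of the Wiener process,'' \emph{IEEE Trans. Autom. Control}, vol.~67, no.~4, pp.~1776--1791, 2022.
\bibitem{BN} V. P. Boda and P. Narayan, ``Sampling rate distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017; arXiv:1607.04143.
\bibitem{Boda} V. P. Boda, ``Reconstructing Gaussian sources by spatial sampling,'' arXiv:1803.05605, 2018.
\bibitem{WW} G. W. Wasilkowski and H. Wo\'zniakowski, ``Can adaption help on the average?'' \emph{Numer. Math.}, vol.~44, no.~2, pp.~169--190, 1984.
\bibitem{Ritter} K. Ritter, \emph{Average-Case Analysis of Numerical Problems}, Lecture Notes in Math. 1733. Springer, 2000.
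\bibitem{FGM} S. Feizi, V. K. Goyal, and M. M\'edard, ``Time-stampless adaptive nonuniform sampling for stochastic signals,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~10, 2012; arXiv:1110.3774.
\bibitem{WZ} J. K. Wolf and J. Ziv, ``Transmission of noisy information to a noisy receiver with minimum distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~16, no.~4, pp.~406--411, 1970.
\bibitem{Lloyd} P. Lloyd, ``Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states,'' \emph{J. Phys. C}, vol.~2, pp.~1717--1725, 1969.
\bibitem{EC} W. H. R. Equitz and T. M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~2, pp.~269--275, 1991.
\bibitem{Berger71} T. Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data Compression}. Prentice-Hall, 1971.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}. Springer, 1997.
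\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.
\end{thebibliography}

\end{document}
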